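\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\PG}{P^{\mathrm G}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\title{The Windowed Local Partial Autocorrelation at All Lags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local partial autocorrelations are commonly estimated by solving the Yule--Walker equations on a window of $N$ out of $T$ observations. Killick, Knight, Nason and Eckley studied this estimator at a fixed lag, for Gaussian processes built from Haar wavelets. This article obtains its limit law uniformly over every lag $\tau<N$, for all Daubechies wavelets, general tapers and non-Gaussian innovations, under the sharp condition $N=o(T^{2/3})$. If $\tau\to\infty$ and $\tau/N\to c$, the limit is normal with a variance $v_h(c)$ that depends only on $c$ and the taper $h$. The area under $v_h$ is always Euler's constant. For the rectangular window, the standard normal approximation behind the usual significance bands holds on a range of lags if and only if that range is $o(N)$.
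\end{abstract}

\section{Introduction}

A plot of sample partial autocorrelations, with bands at $\pm1.96/\sqrt N$, is a standard aid to choosing the order of an autoregression \citep{BD}. When the dependence in a series changes with time, the plot can be computed on a moving window. The window may then be short, and the lags on display need not be small compared with it. It is natural to ask how far along the plot the bands can be trusted.

Partial autocorrelation for nonstationary processes was developed by \citet{DL}, and Yule--Walker estimation on a segment was analysed at fixed order by \citet{DG} and \citet{RS}. \citet{KKNE} treated the windowed estimator for the locally stationary wavelet processes of \citet{NvSK}. Their main theorem compares an integrated local wavelet periodogram with its stationary counterpart, assuming Gaussianity, Haar wavelets and a rectangular window. From it they infer that, at a fixed lag, the windowed estimator has the same limit law as the stationary one.

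Less is known for growing lags. \citet{KPF} proved consistency of local Yule--Walker estimators of diverging order. \citet{DZ} developed sieve estimators and tests for local partial autocorrelations of possibly nonlinear series; their conditions require the lag to be $o(T^{1/2})$. For a stationary series of length $N$, the limit theory of \citet{Berk} covers orders $o(N^{1/3})$, and the simultaneous bands of \citet{Jirak} cover orders $O(N^\delta)$ with $\delta<1/2$. At orders comparable with $N$ the sample autocovariance matrix is inconsistent \citep{BBS}, so the Yule--Walker equations cannot be linearised about their population values. In that range we know of empirical variance formulae \citep{BW}, but of no limit theorem, even for Gaussian white noise.

This article covers the whole range of lags. We first sharpen the periodogram approximation of \citet{KKNE} and explain why it cannot by itself yield a limit law. We then prove the limit law directly, uniformly in the lag (Theorem~\ref{thm:main}), and describe the variance function that appears (Theorem~\ref{thm:v}). The resulting conditions on the window and on the lag are both sharp.

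The main difficulty is to bound the sample prediction polynomial on the unit circle. A positive lower bound on the spectrum does not suffice for this \citep{ADT}. We use a local entropy of the spectrum, an idea from \citet{BeD}, and alternate a deterministic decay estimate with concentration, in the spirit of stochastic homogenisation \citep{JO}. The normal limit then comes from the Gaussian covariance identity, as in \citet{Chat}, and from Lindeberg replacement, as used for random matrices \citep{EY}.

\section{The Local Partial Autocorrelation Function}

Integrals without limits are over the circle, with Lebesgue measure normalised to one. Let $\psi_j$, $j\ge1$, be the discrete wavelets of a compactly supported Daubechies family, with transfer functions $\hat\psi_j$. We use only the following standard properties: $\psi_j$ has unit $\ell^2$ norm and support in $[0,C2^j]$, $|\psi_j|\le C2^{-j/2}$, and $\sum_j2^{-j}|\hat\psi_j|^2=1$ almost everywhere.

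Fix a rescaled time $z\in(0,1)$. The locally stationary wavelet process and its stationary version at $z$ are
\[
X_{t,T}=\sum_{j\ge1}\sum_{l\in\mathbb Z}w_{j,l;T}\,\psi_j(l-t)\,\xi_{j,l},\qquad
Y_t=\sum_{j\ge1}\sum_{l\in\mathbb Z}W_j\,\psi_j(l-t)\,\xi_{j,l},
\]
where the real amplitudes $W_j=W_j(z)$ are not all zero. The spectral density of $Y$ is $f=\sum_jW_j^2|\hat\psi_j|^2$. Our assumptions are as follows.
\begin{enumerate}
\item[(A1)] $|w_{j,l;T}|+|W_j|\le C2^{-j/2}$ and $|w_{j,l;T}-W_j|\le C2^{-j/2}(|l-zT|+2^j)/T$.
\item[(A2)] The $\xi_{j,l}$ are independent and identically distributed, with mean zero, variance one and all moments finite. Their fourth cumulant is $\kappa_4$.
\item[(A3)] $f$ has a strictly positive version that is H\"older continuous with some exponent $\alpha\in(1/2,1)$.
\end{enumerate}
The hypotheses of Theorem~1 of \citet{KKNE} imply (A1) and (A2). They include $\sum_j4^jW_j^2<\infty$, which makes $f$ continuous with $f(0)=0$, and so excludes autoregressions. Condition (A1) admits white noise, for which $W_j^2=2^{-j}$. Positivity of $f$ is also required in their Definition~2.4. We will not need (A3) to compare $X$ with $Y$ at a fixed lag.

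\begin{definition}
Let $a_\tau(\theta)=1-\sum_{j=1}^\tau\varphi_{\tau,j}e^{ij\theta}$ be the prediction error filter of order $\tau$ for $Y$, with error variance $\sigma_\tau^2$. The local partial autocorrelation is $q(z,\tau)=\varphi_{\tau,\tau}$. We also put
\[
\Upsilon_\tau=\frac{\re(e^{-i\tau\theta}a_\tau^2)+q(z,\tau)|a_\tau|^2}{\sigma_\tau^2},\qquad
s_\tau^2=2\int\Upsilon_\tau^2f^2+\kappa_4\sum_jW_j^4\Big(\int\Upsilon_\tau|\hat\psi_j|^2\Big)^2 .
\]
\end{definition}

\section{Windowed Estimation of Local Partial Autocorrelation}\label{sec:3}

A taper is a real function $h$ of bounded variation on $[0,1]$ with $\int_0^1h^2=1$. Put $h_t=h(t/N)$ for $0\le t<N$, and $h_t=0$ otherwise. The window starts at $t_0=[zT]-[N/2]+1$. Throughout, $N\to\infty$ and $N/T\to0$.

\subsection{The integrated local wavelet periodogram}

For a bounded sequence $\phi$, \citet[Definition~3.1]{KKNE} consider
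\[
J_N(z,\phi)=\Big(\sum_th_t^2\Big)^{-1}\sum_j\phi_j\Big|\sum_{t}h_tX_{t_0+t,T}\,\psi_j([zT]-t)\Big|^2
\]
and the same statistic $J_N^Y(\phi)$ for $Y$. Their Theorem~1 states that the two means differ by $O(N^{-1})$ and that both fluctuations are $o_p(N^{-1/2})$. All three errors are in fact of order $T^{-1}$, for any of our wavelets and tapers, without Gaussianity or bounded variation of $\phi$.

\begin{proposition}\label{prop:J}
If (A1) holds and the $\xi_{j,l}$ are centred and orthonormal, then
$\E|J_N(z,\phi)|+\E|J_N^Y(\phi)|\le C\|\phi\|_\infty/T$.
\end{proposition}
\begin{proof}See Section~\ref{pf:J}.\end{proof}

Thus the approximation holds because both statistics tend to zero: each uses a single wavelet coefficient per scale. The sample variance does not tend to zero, so it is not a statistic of this kind. A limit law for the windowed estimator needs a different argument.

\subsection{The limit law at every lag}

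\begin{definition}
The windowed estimator $\tilde q_W(z,\tau)$ is the last Yule--Walker coefficient of order $\tau$ computed from the autocovariances $N^{-1}\sum_th_th_{t+j}X_{t_0+t,T}X_{t_0+t+j,T}$. It is zero if these all vanish. The same estimator computed from $Y$ is $\hat q^Y(\tau)$.
\end{definition}

\begin{theorem}\label{thm:main}
Each taper $h$ has a continuous function $v_h:[0,\infty)\to[0,\infty)$ for which the following hold under (A1)--(A3), for every fixed $\Lambda\ge1$ and $\eps>0$.
\begin{enumerate}
\item[(i)] If $N\le T^{1-\eps}$, then
\begin{align*}
\max_{1\le\tau\le\Lambda N}|\tilde q_W(z,\tau)-\hat q^Y(\tau)|&=O_p(N/T+T^{-1/2}),\\
\max_{1\le\tau\le\Lambda N}|\hat q^Y(\tau)-q(z,\tau)|&=O_p(N^{-1/2+\eps}).
\end{align*}
At a fixed lag the first bound holds without (A3).
\item[(ii)] If $N=o(T^{2/3})$, then for every real $u$,
\[
\max_{1\le\tau\le\Lambda N}\Big|\E\exp\big[iu\sqrt N\{\tilde q_W(z,\tau)-q(z,\tau)\}\big]-\exp\{-\tfrac12u^2s_\tau^2\,v_h(\tau/N)\}\Big|\to0 .
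\]
Moreover $s_\tau^2\to1$ as $\tau\to\infty$. Hence, if $\tau\to\infty$ and $\tau/N\to c<\infty$,
\[
\sqrt N\{\tilde q_W(z,\tau)-q(z,\tau)\}\ \xrightarrow{d}\ \mathcal N\{0,v_h(c)\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{pf:main}, which relies on Appendices~\ref{app:A} and~\ref{app:B}.\end{proof}

The last limit does not involve the spectrum, the wavelet or the innovation law. For Gaussian data the proof uses $Y$ only through $f$. It therefore also gives the limit law of the ordinary sample partial autocorrelation for any stationary Gaussian series satisfying (A3), including causal invertible ARMA series.

\subsection{The variance function}

\begin{theorem}\label{thm:v}
The function $v_h$ has the following properties.
\begin{enumerate}
\item[(a)] It is H\"older continuous on bounded intervals, and $v_h(0)=\int_0^1h^4$.
\item[(b)] $\int_0^\infty v_h(c)\,dc=\gamma=0.5772\ldots$, Euler's constant.
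\item[(c)] If $h\equiv1$, then $\int_0^c(c-u)v_h(u)\,du=c^2/2-c^3/6+O(c^4)$ as $c\downarrow0$.
\item[(d)] If $|h(u)|\ge M^{-1}\min(u,1-u)^M$ for some $M>0$, then $v_h(c)>0$ for $0\le c<1$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{pf:v}.\end{proof}

Part (d) covers the rectangular and Epanechnikov windows. Part (c) is an integrated form of $v_h(c)=1-c+O(c^2)$. To this order it confirms the empirical variance $(N-\tau)/\{N(N+2)\}$ of \citet{BW}.

\subsection{Choice of the largest lag and the window}

\begin{corollary}\label{cor}
Assume (A1)--(A3) with $\kappa_4=0$, $h\equiv1$ and $N=o(T^{2/3})$. Let $f$ be the spectral density of an autoregression of order $p$, and let $p<\tau_N<N$. Then $\sqrt N\,\tilde q_W(z,\tau)$ is asymptotically standard normal, uniformly over $p<\tau\le\tau_N$, if and only if $\tau_N=o(N)$.
\end{corollary}
\begin{proof}
For $\tau>p$ we have $q(z,\tau)=0$ and $\Upsilon_\tau f=\re(e^{i\tau\theta}\bar a_p/a_p)$. The function in brackets is unimodular and has only positive frequencies, so $s_\tau^2=1$. By Theorem~\ref{thm:v}, $v_h$ is continuous, equals one at zero, and is not identically one on any interval $[0,c]$. Now apply Theorem~\ref{thm:main}(ii).
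\end{proof}

The condition on the window cannot be weakened, even at lag one.

\begin{proposition}\label{prop:sharp}
Take Haar wavelets, $h\equiv1$, innovations satisfying (A2), and $|W_j|\le C2^{-j/2}$ with $W_1>0$. Let $w_{1,l;T}=\{W_1^2+\min(1,|l/T-z|)\}^{1/2}$, and $w_{j,l;T}=W_j$ for $j\ge2$. Then (A1) holds and
\[
\tilde q_W(z,1)-\hat q^Y(1)=-\frac{N}{4T\var Y_0}\big\{\tfrac12+q(z,1)+o_p(1)\big\}.
\]
\end{proposition}
\begin{proof}See Section~\ref{pf:sharp}.\end{proof}

If $W_j^2=2^{-j}$, then (A3) holds and $q(z,1)=0$, so Theorem~\ref{thm:main}(ii) fails unless $N=o(T^{2/3})$. If $W_1=W_2=1$ and the other amplitudes vanish, the Gaussian version of the example satisfies the hypotheses of \citet{KKNE}, with $q(z,1)=-1/8$. The condition $N/T\to0$ in their Proposition~3.4 is therefore not sufficient on the $\sqrt N$ scale.

\section{Discussion}

The windowed partial autocorrelation remains asymptotically normal and correctly centred at lags where the sample autocovariance matrix is inconsistent. The inconsistency affects only the variance, and does so in the same way for all the processes considered here.

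We have not found a closed form for $v_h$, nor proved that it is decreasing. The factor $N^\eps$ in Theorem~\ref{thm:main}(i) is presumably $(\log N)^{1/2}$. Our limit law is uniform in the lag but is not a simultaneous confidence band. We also assume all moments and a linear model, so at small lags our results complement those of \citet{Jirak} and \citet{DZ}.

\appendix

\section{R\'esum\'e: prediction with a given spectrum}\label{app:A}

From now on the lag is denoted by $k$. Put $e_j(\theta)=e^{ij\theta}$ and $\ip{u}{u'}=\int u\bar u'$. Let $\cP_k$ be the span of $e_0,\dots,e_k$, with orthogonal projection $\Pi$. For $u\in\cP_k$ write $u^*=e_k\bar u$ and $u[\zeta]=\sum_j\ip{u}{e_j}\zeta^j$.

Let $\mu\ge0$ be bounded with $\log\mu$ integrable. Let $\Gamma=\Pi\mu\Pi$ be its Toeplitz operator on $\cP_k$, and let $R=\Gamma^{-1}\Pi$ have integral kernel $K(\theta,\phi)$. Then $R(u^*)=(Ru)^*$. Define
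\[
g=R1,\qquad A=\ip g1,\qquad B=\ip g{e_k},\qquad G=e_{-k}g^2 .
\]
We add a subscript $k$ or an argument $\mu$ when needed. The following facts are classical \citep[Chapters~1 and~2]{Simon}. The polynomial $a=g/A$ minimises $\int|a|^2\mu$ over elements of $\cP_k$ with constant term one. The minimum is $1/A$, and $a$ has no zeros in the closed unit disc. The partial autocorrelation is $q_k=-B/A$, and
\begin{equation}\label{lev}
a_k=a_{k-1}-q_ke_k\bar a_{k-1},\qquad A_{k-1}=A_k(1-|q_k|^2),\qquad \det\Gamma_k=\prod_{j=0}^kA_j^{-1}.
\end{equation}
Replacing $\mu$ by $\mu(\cdot+\beta)$ replaces $g$ by $g(\cdot+\beta)$, and so multiplies $B$ by $e^{ik\beta}$. To first order, a change $\dot\mu$ in the weight gives
\begin{equation}\label{first}
\dot R=-R\dot\mu R,\qquad \dot A=-\int|g|^2\dot\mu,\qquad \dot B=-\int G\dot\mu .
\end{equation}

For $|\zeta|<1$ let $p_\zeta=(1-|\zeta|^2)/|1-\bar\zeta e_1|^2$ be the Poisson kernel, and put
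\[
u_\zeta=(1-|\zeta|^2)^{1/2}\sum_{j=0}^k\bar\zeta^je_j,\qquad g_\zeta=Ru_\zeta,\qquad A_\zeta=\ip{g_\zeta}{u_\zeta},\qquad B_\zeta=\ip{g_\zeta}{u_\zeta^*}.
\]
At $\zeta=0$ the last three are $g$, $A$ and $B$. In terms of the Blaschke product $b(y)=yg^*[y]/g[y]$, the Christoffel--Darboux formula \citep[Theorem~2.2.7]{Simon} reads
\begin{equation}\label{CD}
g_\zeta[y]=(1-|\zeta|^2)^{1/2}\,\frac{\overline{g[\zeta]}\,g[y]}{A}\;\frac{1-\overline{b(\zeta)}\,b(y)}{1-\bar\zeta y}.
\end{equation}
On the circle it shows that $(e^{i\theta}-e^{i\phi})K(\theta,\phi)$ is a kernel of rank at most two, bounded by $2\|g\|_\infty^2/A$.

\begin{lemma}\label{lem:det}
Let $k\ge2$ and $\|R\|\le\kappa$. The constants below are absolute.
\begin{enumerate}
\item[(a)] Let $1\le r\le k$ and $0<\rho\le1$. If $|B_\zeta|\le\rho A_\zeta$ throughout the disc $|\zeta|\le1-r/k$, then in that disc
\[
\|g_\zeta\|_\infty^2\le C\kappa^2k\Big\{\frac{r}{k(1-|\zeta|)}\Big\}^{1-\rho}.
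\]
\item[(b)] $A_\zeta\le\exp(-\int p_\zeta\log\mu)$. If $k(1-|\zeta|)\ge C$, then also $A_\zeta-|B_\zeta|\ge(32\int p_\zeta\mu)^{-1}$.
\item[(c)] $\int|K(\theta,\phi-\theta)|\,d\theta\le C\kappa\log k$ for every $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Reversing \eqref{CD} gives
\[
g_\zeta^*[y]=(1-|\zeta|^2)^{1/2}\,\frac{g[\zeta]g[y]}{A}\,\frac{b(y)-b(\zeta)}{y-\zeta}.
\]
Since $A_\zeta=(1-|\zeta|^2)^{1/2}g_\zeta[\zeta]$ and $\bar B_\zeta=(1-|\zeta|^2)^{1/2}g_\zeta^*[\zeta]$, we find
\[
\frac{|B_\zeta|}{A_\zeta}=\frac{(1-|\zeta|^2)|b'(\zeta)|}{1-|b(\zeta)|^2}.
\]
This is the factor by which $b$ contracts the hyperbolic metric $d$ with density $2/(1-|\zeta|^2)$. It never exceeds one, by the Schwarz--Pick lemma. The identity $\cosh^2\{d(\zeta,y)/2\}=|1-\bar\zeta y|^2/\{(1-|\zeta|^2)(1-|y|^2)\}$ and \eqref{CD} give
\[
\frac{(1-|y|^2)|g_\zeta[y]|^2}{A_\zeta A_y}=\frac{\cosh^2\{d(b(\zeta),b(y))/2\}}{\cosh^2\{d(\zeta,y)/2\}}\le4e^{d(b(\zeta),b(y))-d(\zeta,y)}.
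\]
Take $|y|=1-1/k$. The geodesic from $\zeta$ to $y$ has length at least $\log\{k(1-|\zeta|)/r\}$ inside the disc where the contraction factor is at most $\rho$. So the right side is at most $4[r/\{k(1-|\zeta|)\}]^{1-\rho}$. Finally, $A_\zeta,A_y\le\kappa$, and $\|u\|_\infty\le(1-1/k)^{-k}\max_{|y|=1-1/k}|u[y]|$ for $u\in\cP_k$.

(b) $A_\zeta$ is the maximum of $(1-|\zeta|^2)|u[\zeta]|^2$ over $u\in\cP_k$ with $\int|u|^2\mu=1$. Multiply $u$ by the outer function of modulus $\mu^{1/2}$ and use the point evaluation bound in the Hardy space $H^2$. This gives the first claim.

Next choose $|\omega|=1$ so that $u=u_\zeta+\omega u_\zeta^*$ has $\ip{Ru}u=2(A_\zeta-|B_\zeta|)$. Then $|u|^2\le16p_\zeta$, and
$\|u\|_2^2\ge2(1-|\zeta|^{2k+2})-2(k+1)(1-|\zeta|^2)|\zeta|^k\ge1$ when $k(1-|\zeta|)$ is large. The second claim follows from $\|u\|_2^4\le\ip{Ru}u\int|u|^2\mu$.

(c) By rotation we may take $\phi=0$. Let $I=\{s\le|\theta|\le2s\}$ with $s\le\pi/4$. On $I\times I$, the kernel $(e^{i\theta}-e^{i\theta'})K(\theta,\theta')$ is that of the commutator $1_I[e_1-1,R]1_I$. This has rank at most two and norm at most $4s\kappa$. Its singular value decomposition and the Cauchy--Schwarz inequality give $\int_I|2\sin\theta\,K(\theta,-\theta)|\le8s\kappa$. Hence $\int_I|K(\theta,-\theta)|\le8\kappa$. The same holds around $\pi$. Sum over dyadic $s\ge1/k$, and use $|K|\le(k+1)\kappa$ on the remaining arcs.
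\end{proof}

\section{Prediction with a random spectrum}\label{app:B}

An event holds \emph{with high probability} if its complement has probability $O(N^{-D})$ for every $D$. Following \citet{EY}, we write $\Phi\prec\Psi$ or $\Phi=O_\prec(\Psi)$ if, for every $\eps>0$, $|\Phi|\le N^\eps\Psi$ with high probability. All estimates are uniform in $1\le k\le\Lambda N$. The letter $\delta$ denotes a positive constant that may change from line to line.

A \emph{regular field} is a centred random element $P$ of $\cP_{N-1}$ such that
\begin{equation}\label{reg}
\E|\ip Pu|^2\le C\|u\|_2^2/N\quad\text{for all }u,\qquad \E|P(\theta)|^2\ge1/C\quad\text{for all }\theta,
\end{equation}
and which is either Gaussian or a sum $\sum_i\xi_iU_i$ of at most $N^C$ terms. In the second case the $\xi_i$ are independent, real and standardised, their moments of each order are uniformly bounded, and the deterministic $U_i$ satisfy
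\begin{equation}\label{Ui}
\max_i\|U_i\|_\infty\le CN^{-1/2},\qquad\sum_i\|U_i\|_\infty\le CN^{1/2}\log N .
\end{equation}
A \emph{hybrid} of $P$ replaces some of the $\xi_i$ by standard normal variables, and $\PG$ replaces all of them. Our estimates are uniform over fields with given constants, and in particular over hybrids.

To $P$ we attach the weight $\mu=|P|^2+N^{-10}$ and the objects of Appendix~\ref{app:A}. The added constant ensures that every statistic below, and each of its derivatives, is bounded by a fixed power of $N+\|P\|_\infty$. Consequently a bound $\Phi\prec N^{-a}$ passes to all moments of $\Phi$. By a union bound over a fine grid, it also holds simultaneously in parameters such as $\theta$ and $\zeta$.

\begin{lemma}\label{lem:eig}
For a regular field, $\|P\|_\infty\prec1$ and $\|\Gamma(|P|^2)^{-1}\|\prec1$.
\end{lemma}
\begin{proof}
Every moment of $P(\theta)$ is bounded, by the Marcinkiewicz--Zygmund inequality. Bernstein's inequality $\|P'\|_\infty\le N\|P\|_\infty$ then gives the first claim.

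Fix $0<\eps<1/4$ and an integer $m$, and regard $Z=\{P(\theta+2\pi j/N)\}_{j=1}^m$ as a vector in $\mathbb R^{2m}$. By \eqref{reg}, its covariance has norm at most $C$ and trace at least $m/C$. So the covariance is at least $1/C'$ on a subspace of dimension $d\ge m/C'$, where $C'$ does not depend on $m$. Let $Z'$ be the projection of $Z$ on this subspace. Its characteristic function satisfies $|\chi(s)|\le\exp\{-|s|^2/(4C')\}$ for $|s|\le N^{1/4}$; in the non-Gaussian case this follows from \eqref{Ui} by expanding each factor to third order. Esseen's inequality $\Pr(|Z'|\le x)\le C_dx^d\int_{|s|\le1/x}|\chi(s)|\,ds$ gives
\[
\Pr\big\{\max_{j\le m}|P(\theta+2\pi j/N)|\le2N^{-\eps}\big\}\le C_mN^{-\eps d}.
\]
Take a union bound over a grid of mesh $N^{-2}$. With probability $1-O(N^{2-\eps d})$, the translates by $-2\pi j/N$, $j\le m$, of $E=\{|P|\ge N^{-\eps}\}$ cover the circle. Then $E$ fills a fraction at least $1/(2m)$ of every arc of length $4\pi m/N$.

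We now use the Logvinenko--Sereda theorem \citep{Kov}. If $E\subset\mathbb R$ fills a fraction at least $\lambda$ of every interval of length $l$, and $F\in L^2(\mathbb R)$ has spectrum in an interval of length $l'$, then $\int_E|F|^2\ge c(\lambda,ll')\int_{\mathbb R}|F|^2$ with $c(\lambda,ll')>0$. Apply this to $F(\theta)=u(\theta)\sin(\theta/2)/(\theta/2)$ with $u\in\cP_k$, and periodise. We obtain $\int|u|^2|P|^2\ge c(m,\Lambda)N^{-2\eps}\|u\|_2^2$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

Both bounds persist when $P$ is changed by $N^{-\delta}$ in the supremum norm. Write $\partial_U$ for the real directional derivative in $P$ along $U$, so that $\partial_U\mu=\bar PU+P\bar U$.

\begin{lemma}\label{lem:conc}
Let $P$ be regular and let $\Phi$ be a smooth statistic of polynomial growth as above. Suppose that, uniformly in $U$,
\begin{enumerate}
\item[(i)] $\partial_U\Phi(P)\prec\Theta\|U\|_2$ for a deterministic $\Theta\ge1$;
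\item[(ii)] for each hybrid, $\partial_U^m\Phi\prec\|U\|_\infty^m$ for $m=2,3$, uniformly within supremum distance $N^{-1/4}$ of that hybrid.
\end{enumerate}
Then $\Phi(P)-\E\Phi(\PG)\prec\Theta N^{-1/2}$.
\end{lemma}
\begin{proof}
For $p\ge2$ we have $\|\Phi-\E\Phi\|_{L^p}\le C_p\|\mathcal D\|_{L^p}$. In the Gaussian case this is the $L^p$ Poincar\'e inequality, with $\mathcal D$ the length of the gradient in standard normal coordinates; by \eqref{reg}, $\mathcal D\prec\Theta N^{-1/2}$. Otherwise it holds with $\mathcal D^2=\sum_i(\Phi-\Phi^{(i)})^2$, where $\Phi^{(i)}$ has $\xi_i$ resampled \citep[Theorem~2]{BBLM}. Since $\max_i|\xi_i|\prec1$, Taylor's formula, \eqref{reg} and \eqref{Ui} give
\[
\mathcal D^2\prec\sum_i|\partial_{U_i}\Phi|^2+\sum_i\|U_i\|_\infty^4\prec\Theta^2/N .
\]
Finally, replace the $\xi_i$ by normal variables one at a time. Two moments agree, so the mean changes by $O_\prec(\sum_i\|U_i\|_\infty^3)=O_\prec(N^{-1/2})$.
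\end{proof}

Put $\Sigma(\theta,\phi)=\E P(\theta)\overline{P(\phi)}$ and $\tilde\Sigma(\theta,\phi)=\E P(\theta)P(\phi)$. A regular field is \emph{almost invariant} if, for some function $\ell\ge0$ with $\sup\ell\le C\log N$ and $\int\ell\le C(\log N)^2/N$,
\begin{equation}\label{inv}
|\Sigma(\theta+\beta,\phi+\beta)-\Sigma(\theta,\phi)|\le|\beta|^\alpha\ell(\theta-\phi),\qquad|\tilde\Sigma(\theta,\phi)|\le\ell(\theta+\phi).
\end{equation}

For independent Gaussian fields $P_0,P_1$ let $P_s=\sqrt{1-s}\,P_0+\sqrt s\,P_1$, and put $\Delta=|\Sigma_1-\Sigma_0|+|\tilde\Sigma_1-\tilde\Sigma_0|$. If $P_0$ and $P_1$ are almost invariant, so is $P_s$. Gaussian integration by parts gives
\begin{equation}\label{interp}
\frac d{ds}\E\Phi(P_s)=\tfrac12\E\{\partial^2_{P_1'}\Phi(P_s)-\partial^2_{P_0'}\Phi(P_s)\},
\end{equation}
where $P_0',P_1'$ are independent copies of $P_0,P_1$. By \eqref{first},
\begin{equation}\label{hess}
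\partial_UB_\zeta=-\int g_\zeta\overline{g_\zeta^*}\,\partial_U\mu,\qquad
\tfrac12\partial_U^2B_\zeta=-\int g_\zeta\overline{g_\zeta^*}\,|U|^2+\ip{R(g_\zeta\partial_U\mu)}{g_\zeta^*\partial_U\mu}.
\end{equation}
As in \citet{D83}, let $L$ be the periodic function with $L(\theta)=\min(N,1/|\theta|)$ on $[-\pi,\pi]$. It satisfies $\int L\le C\log N$ and $L*L\le CL\log N$. The next lemma is the key estimate.

\begin{lemma}\label{lem:sup}
For an almost invariant field, $\|g\|_\infty\prec1$ and $K(\theta,\phi)\prec L(\theta-\phi)$. Both bounds hold uniformly within supremum distance $N^{-1/4}$ of $P$.
\end{lemma}
\begin{proof}
Fix a small $\eps>0$. If $k<N^{2\eps}$, then $\|g\|_\infty^2\le(k+1)\|R\|^2\prec N^{2\eps}$. So assume $k\ge N^{2\eps}$.

\emph{Step 1: a first bound, valid for every regular field.} Let $1-|\zeta|\ge N^\eps/k$, so that $\|p_\zeta\|_2^2\le CN^{1-\eps}$, and put $\eta=N^{-\eps/6}$. Lemma~\ref{lem:conc} applies with $\Theta=N^{(1-\eps)/2}$ to
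\[
\int p_\zeta|P|^2\qquad\text{and}\qquad\eta^{3/2}\int p_\zeta\log(|P|^2+\eta).
\]
By \eqref{reg}, $\E|\PG(\theta)|^2\le C$ and $\E\log|\PG(\theta)|^2\ge-C$. Hence, with high probability, $\int p_\zeta\mu\le C$ and $\int p_\zeta\log(|P|^2+\eta)\ge-C$. By Lemma~\ref{lem:eig} we also have $\Gamma(|P|^2+\eta)\le2\Gamma(\mu)$, so $A_\zeta(\mu)\le2A_\zeta(|P|^2+\eta)$. Lemma~\ref{lem:det}(b) now gives $|B_\zeta|\le(1-\delta_0)A_\zeta$ for a constant $\delta_0\in(0,1)$. By Lemma~\ref{lem:det}(a) with $r=N^\eps$,
\begin{equation}\label{gain}
\|g_\zeta\|_\infty^2\prec N^{1-\eps\delta_0}\qquad\text{when }1-|\zeta|\ge N^{2\eps}/k .
\end{equation}

\emph{Step 2: $B_\zeta$ is small in the range of \eqref{gain}.} We have $\|g_\zeta\|_2\prec1$ and $|g_\zeta^*|=|g_\zeta|$. Condition (ii) of Lemma~\ref{lem:conc} holds for $B_\zeta$ by Lemma~\ref{lem:eig}, and \eqref{hess} and \eqref{gain} give (i). Therefore $B_\zeta(P)-\E B_\zeta(\PG)\prec N^{-\eps\delta_0/2}$.

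To bound the mean, let $P_0=\PG$ and let $P_1$ have the law of $\PG(\cdot+\pi/k)$. Since $e_k(\cdot+\pi/k)=-e_k$, the variable $B_\zeta(P_1)$ has the law of $-\ip{Ru}{u^*}$ computed from $P_0$, where $u=u_\zeta(\cdot-\pi/k)$. Also $\|u-u_\zeta\|_2\le C/\{k(1-|\zeta|)\}$. Thus
\[
\E B_\zeta(P_1)+\E B_\zeta(P_0)\prec N^{-2\eps}.
\]
By \eqref{inv}, $\Delta(\theta,\phi)\le Ck^{-\alpha}\ell(\theta-\phi)+\tilde\ell(\theta+\phi)$ with $\tilde\ell=\ell+\ell(\cdot+2\pi/k)$. Insert \eqref{hess} in \eqref{interp}. The term containing $|U|^2$ contributes $O_\prec(k^{-\alpha})$. The other term is at most the mean of
\[
C\|P_s\|_\infty^2\iint|g_\zeta(\theta)|\,|K(\theta,\phi)|\,|g_\zeta(\phi)|\,\Delta(\theta,\phi).
\]
The first part of $\Delta$ contributes $O_\prec(k^{-\alpha})$, by $K\prec N$ and Young's inequality. The second contributes $O_\prec(N^{-\eps\delta_0})$, by \eqref{gain} for $P_s$ and Lemma~\ref{lem:det}(c). So the difference of the two means is small, as well as their sum. We conclude that $B_\zeta\prec N^{-\eps\delta_0/2}$.

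\emph{Step 3.} Changing $P$ by $N^{-1/4}$ changes $B_\zeta$ by $O_\prec(N^{-1/4})$, and $1/A_\zeta\le2\|\mu\|_\infty\prec1$. So, with high probability, Lemma~\ref{lem:det}(a) applies to all these fields with $\rho=\eps$ and $r=N^{2\eps}$. At $\zeta=0$ it gives $\|g\|_\infty^2\prec N^{3\eps}$. As $\eps$ is arbitrary, $\|g\|_\infty\prec1$. The bound on $K$ follows from \eqref{CD} and $K\prec N$.
\end{proof}

A \emph{tree statistic} is a multiple integral with one variable $\theta_v$ for each vertex of a fixed finite tree. Each vertex carries a bounded deterministic function times a monomial in $P(\theta_v)$ and $\overline{P(\theta_v)}$. Each edge $vv'$ carries $K$, $\bar K$, or a deterministic kernel bounded by $CL(\theta_v-\theta_{v'})$. Finite sums of such integrals are allowed. Factors $g$ and $\bar g$ are also allowed, because $g(\theta)=\int K(\theta,\phi)\,d\phi$.

For Gaussian $P$ and $0\le\rho\le1$, let $P^\rho=\rho P+(1-\rho^2)^{1/2}P'$, with $P'$ an independent copy. Tree statistics of the pair $(P,P^\rho)$ may use factors from both fields.

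\begin{lemma}\label{lem:tree}
Let $\Phi$ be a tree statistic and let all fields be almost invariant.
\begin{enumerate}
\item[(a)] For fixed $m\ge0$, $\partial_U^m\Phi\prec\|U\|_\infty^m$ within distance $N^{-1/4}$ of $P$. Moreover $\Phi(P)-\E\Phi(\PG)\prec N^{-1/2}$.
\item[(b)] For Gaussian fields,
\[
\E\Phi(P_1)-\E\Phi(P_0)\prec\int\Delta(\theta,\theta)+\iint\Delta(\theta,\phi)L(\theta-\phi).
\]
This is $O_\prec(N^{-1})$ if $\Sigma_0=\Sigma_1$. It is $O_\prec(|\beta|^\alpha+N^{-1})$ if $P_1$ has the law of $\omega P_0(\cdot+\beta)$ with $|\omega|=1$.
\end{enumerate}
The same holds for tree statistics of Gaussian pairs $(P,P^\rho)$, uniformly in $\rho$.
\end{lemma}
\begin{proof}
By \eqref{first}, differentiating an edge $K$ subdivides it and places $-\partial_U\mu$ on the new vertex. So $\partial_U^m\Phi$ is a sum of tree integrals with $m$ factors $U$ or $\bar U$. By Lemma~\ref{lem:sup} every edge is $O_\prec(L)$. Integrating out leaves one at a time gives the derivative bound, and also $\partial_U\Phi\prec\int|U|$. Lemma~\ref{lem:conc} completes (a).

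In $\partial_U^2\Phi$ the two factors lie at one vertex or at the ends of a path. In the second case, integrating out the other vertices leaves a kernel $O_\prec(L)$, because $L*L\prec L$. Now \eqref{interp} gives (b), and the special cases follow from \eqref{inv}. For pairs, the cross-covariances are $\rho\Sigma$ and $\rho\tilde\Sigma$, and the argument is unchanged.
\end{proof}

\section{Proofs from Section~\ref{sec:3}}

\subsection{Proof of Proposition~\ref{prop:J}}\label{pf:J}
By (A1), Parseval's identity and $\sum_j2^{-j}|\hat\psi_j|^2=1$,
\begin{equation}\label{op}
\E\Big|\sum_tc_tX_{t,T}\Big|^2\le C\sum_j2^{-j}\sum_l\Big|\sum_tc_t\psi_j(l-t)\Big|^2=C\sum_t|c_t|^2,
\end{equation}
and likewise for $Y$. So scale $j$ contributes at most $C\|\phi\|_\infty2^{-j}$ to either expectation. It contributes nothing unless $C2^j\ge[zT]-N$. Summing over the remaining scales proves the claim.\qed

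\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

Shift time so that $t_0=0$, and rescale the process so that $\int\log f=0$. Then $\hat q^Y(k)=q_k(|P^Y|^2)$, where
\[
P^Y=N^{-1/2}\sum_th_tY_te_t=\sum_{j,l}\xi_{j,l}U_{j,l},\qquad U_{j,l}=N^{-1/2}W_j\sum_th_t\psi_j(l-t)e_t .
\]
At scale $j$ at most $N+C2^j$ of the $U_{j,l}$ are nonzero, and
\begin{equation}\label{Ujl}
\sum_t|\ip{U_{j,l}}{e_t}|\le CN^{-1/2}\min(1,N2^{-j}),\qquad\|U_{j,l}\|_2^2\le C2^{-j}/N .
\end{equation}
The scales with $2^j>N^4$ contribute $O(N^{-3})$ to $\E|P^Y(\theta)|^2$. Replace their sum by an independent Gaussian field with the same covariances, written as $N$ terms, and call the result $P$. Then $\|P-P^Y\|_\infty\prec N^{-3/2}$, and \eqref{Ui} holds.

Let $H=\sum_th_te_t$. Summation by parts gives $|H|\le CL$, and
\[
\Sigma(\theta,\phi)=\frac1N\int f(\lambda)H(\theta-\lambda)\overline{H(\phi-\lambda)}\,d\lambda,\qquad\tilde\Sigma(\theta,\phi)=\Sigma(\theta,-\phi).
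\]
By (A3), $P$ is regular and almost invariant, with $\ell=C(L*L)/N$. Also $\|\E\mu-f\|_\infty=O(N^{-\alpha})$. By Lemma~\ref{lem:eig}, $\hat q^Y(k)=q_k(\mu)+O_\prec(N^{-3/2})$. We therefore work with $P$ until Section~\ref{ss:X}.

\subsubsection{Centring}

We claim that
\begin{equation}\label{centre}
q_k(\mu)-q_k(f)=-\frac{B-\E B(\PG)}{A}+O_\prec(N^{-1/2}k^{1/2-\alpha}).
\end{equation}
Interpolate between $\PG$ and its rotation by $\pi/k$. Let $\nu_s$ be the mean of the weight $\mu_s$ attached to $P_s$. It is linear in $s$, and bounded above and below.

Each Fourier coefficient of $(\mu_s-\nu_s)g(\nu_s)$ is $O_\prec(N^{-1/2})$, by Lemma~\ref{lem:conc}. Since $g(\mu_s)-g(\nu_s)=-R\{(\mu_s-\nu_s)g(\nu_s)\}$, we obtain
\begin{equation}\label{gl2}
\|g(\mu_s)-g(\nu_s)\|_2\prec(k/N)^{1/2}.
\end{equation}
Use \eqref{first}, \eqref{interp} and \eqref{hess} with $\zeta=0$. By \eqref{inv} and $K\prec\min(k,L)$, we have $\iint|K|\Delta\prec k^{1-\alpha}/N$. Hence
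\[
\frac d{ds}\{\E B(\mu_s)-B(\nu_s)\}=-\E\int\{G(\mu_s)-G(\nu_s)\}(\nu_1-\nu_0)+O_\prec(k^{1-\alpha}/N)\prec(k/N)^{1/2}k^{-\alpha}.
\]
The quantity being differentiated takes opposite values at $s=0$ and $s=1$, so these values obey the same bound. As $B(\nu_0)=B(f)+O(N^{-\alpha})$, this gives $\E B(\PG)-B(f)\prec N^{-1/2}k^{1/2-\alpha}$.

The same change of sign gives $|q_k(f)|\le C\|f-f(\cdot+\pi/k)\|_\infty\le Ck^{-\alpha}$. Also $A-A(f)\prec(k/N)^{1/2}$, by \eqref{gl2} and Lemma~\ref{lem:tree}(a). Now \eqref{centre} follows from
\begin{equation}\label{qdiff}
q_k(\mu)-q_k(f)=-\big[B-B(f)+q_k(f)\{A-A(f)\}\big]/A .
\end{equation}
With Lemma~\ref{lem:tree}(a), \eqref{centre} gives $q_k(\mu)-q_k(f)\prec N^{-1/2}$. This is the second bound in part (i).

\subsubsection{Construction of $v_h$}\label{ss:v}

Let $\cH$ be the operator $e_t\mapsto h_te_t$, whose kernel is $H(\theta-\phi)$. For an almost invariant Gaussian field put $F_1=\bar GP$ and $F_2=GP$, so that $\partial_UB=-\ip U{F_1}-\overline{\ip U{F_2}}$. Each $\ip{F_i}{e_t}$ is a tree statistic that is odd in $P$, and so has mean zero. By Lemma~\ref{lem:tree}(a) and $\sum_t|h_{t+j}-h_t|^2\le C\min(|j|,N)$,
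\begin{equation}\label{comm}
\max_t|\ip{F_i}{e_t}|\prec N^{-1/2},\qquad\|[\cH,e_j]F_i\|_2\prec\min(1,|j|/N)^{1/2}.
\end{equation}
With $F_j^\rho$ computed from $P^\rho$, define the tree statistics
\[
S_{ij}=\int f\,\overline{\cH F_i}\;\cH F_j^\rho,\qquad S=\re(S_{11}+S_{22}).
\]
We will use the Gaussian covariance identity, with gradients in standard normal coordinates:
\begin{equation}\label{covid}
\operatorname{cov}\{\Phi(P),\Psi(P)\}=\int_0^1\E\,\nabla\Phi(P)\cdot\nabla\Psi(P^\rho)\,d\rho .
\end{equation}

Consider first the \emph{circular field} $N^{-1/2}\sum_th_t\varepsilon_te_t$, with independent standard complex normal $\varepsilon_t$, and take $f\equiv1$ in $S$. This field is invariant under rotation, so $\E B=0$ and $q_k\prec N^{-1/2}$. Identity \eqref{covid} gives $N\E|B|^2=\int_0^1\E S\,d\rho$.

\begin{lemma}\label{lem:lim}
For the circular field, let $x(N,k)$ be any one of $\E A$, $\E\|F_2\|_2^2$ and $\int_0^1\E S\,d\rho$. Then $x(N,k)=\bar x(k/N)+O(N^{-1/3})$ for a function $\bar x$ on $[0,\infty)$ that is $\frac13$-H\"older on bounded intervals.
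\end{lemma}
\begin{proof}
By \eqref{lev}, $\|g_{k+1}-g_k\|_\infty\prec N^{-1/2}$. So increasing $k$ by one multiplies $F_i$ by $e_{\pm1}$, up to $O_\prec(N^{-1/2})$. By \eqref{comm},
\begin{equation}\label{step}
x(N,k+1)-x(N,k)\prec N^{-1/2}.
\end{equation}

Fix an integer $m$. The field $P(m\theta)$ is almost invariant for window length $mN$, with constants depending on $m$. At lag $mk$ its Toeplitz matrix splits over the residues modulo $m$, so its prediction polynomial is $g_k(m\theta)$. Hence the three statistics of $P(m\theta)$ with parameters $(mN,mk)$ equal those of $P$ with parameters $(N,k)$. The only discrepancy is $O_\prec(N^{-9})$, from the constant added to the weight.

If $\Sigma_{mN}(\theta-\phi)$ is the covariance of the circular field of length $mN$, that of $P(m\theta)$ is $\sum_{j=0}^{m-1}\Sigma_{mN}(\theta-\phi+2\pi j/m)$. Since $|\Sigma_{mN}|\le CL/N$, Lemma~\ref{lem:tree}(b) gives
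\[
x(mN,mk)-x(N,k)\prec N^{-1}\qquad\text{for each fixed }m .
\]
Taking $m=2$ shows that $\lim_jx(2^jN,2^jk)$ exists and is within $CN^{-1/3}$ of $x(N,k)$. Taking general $m$ shows that this limit depends only on $k/N$. Call it $\bar x(k/N)$.

By \eqref{step}, $|\bar x\{(k+1)/N\}-\bar x(k/N)|\le CN^{-1/3}$. For $c=k/N$ put $c_j=\lceil2^jc\rceil/2^j$. Then $|\bar x(c_{j+1})-\bar x(c_j)|\le C2^{-j/3}$. Also $\bar x(c_j)\to\bar x(c)$, because $c_j$ and $c$ are at most $N$ steps apart on the grid with denominator $2^jN$. So $|\bar x(c)-\bar x(c_j)|\le C2^{-j/3}$. If $|c-c'|\le2^{-j}$, then $c_j$ and $c_j'$ are at most one step apart. Thus $\bar x$ is $\frac13$-H\"older on the rationals in $(0,\Lambda]$, and it extends by continuity.
\end{proof}

Let $\cA$ and $\cV$ be the limits of $\E A$ and $N\E|B|^2$. Since $A\ge1/\int\mu$, we have $\cA\ge1$. Define
\[
v_h=\cV/\cA^2 .
\]
By Lemma~\ref{lem:tree}(a), the circular field satisfies $N\E|q_k|^2=v_h(k/N)+o(1)$, uniformly in $k$.

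\subsubsection{Gaussian data, $k\ge N^{1/5}$}

Here $P=\PG$ is the real field with spectral density $f$. We first show that, uniformly in $\rho$,
\begin{equation}\label{univ}
\E A,\quad\E\|F_2\|_2^2,\quad\E S\quad\text{are within }O(N^{-\delta})\text{ of their circular values.}
\end{equation}

Let $D$ be the outer function with $|D|^2=f$ and constant term one. By Privalov's theorem on conjugate functions, $D$ and $1/D$ are $\alpha$-H\"older. Let $P^\circ$ be the field formed from the Wold innovations of the Gaussian series, which are real white noise. We mark its statistics by $\circ$. The variance of $P(\theta)-D(\theta)P^\circ(\theta)$ is
\[
N^{-1}\int|H(\theta-\lambda)|^2|D(\lambda)-D(\theta)|^2d\lambda=O(N^{-1}),
\]
because $2\alpha>1$. So $\|P-DP^\circ\|_\infty\prec N^{-1/2}$.

Let $m=[N^{1/10}]$. The Fej\'er means $u,u'\in\cP_m$ of $D$ and $1/D$ have constant term one and uniform error $O(m^{-\alpha})$. Therefore
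\begin{align*}
1/A_k&=\int|ua_k|^2\mu^\circ+O_\prec(m^{-\alpha})\ \ge\ 1/A^\circ_{k+m}+O_\prec(m^{-\alpha}),\\
\int|u'a^\circ_{k-m}|^2\mu&=1/A^\circ_{k-m}+O_\prec(m^{-\alpha}).
\end{align*}
By \eqref{centre} with $f\equiv1$ we have $q_j^\circ\prec N^{-1/2}$, so $1/A^\circ_{k-m}-1/A^\circ_{k+m}\prec m/N$ by \eqref{lev}. Any $a'\in\cP_k$ with constant term one satisfies $\int|a'-a_k|^2\mu=\int|a'|^2\mu-1/A_k$. Apply this to $u'a^\circ_{k-m}$ with weight $\mu$, and to $a^\circ_{k-m}$ with weight $\mu^\circ$. With Lemma~\ref{lem:eig} we obtain
\[
|A-A^\circ|+\|g-g^\circ/D\|_2\prec N^{-\delta}.
\]
By Lemma~\ref{lem:sup}, it follows that $\|F_i-\chi_iF_i^\circ\|_2\prec N^{-\delta}$, where $\chi_1=D/\bar D^2$ and $\chi_2=1/D$.

These functions are $\alpha$-H\"older, so $\sum_j|j|^\delta|\ip{\chi_i}{e_j}|<\infty$ for $\delta<\alpha-1/2$, by Bernstein's theorem. By \eqref{comm}, $\|[\cH,\chi_i]F_i^\circ\|_2\prec N^{-\delta}$. Since $f|\chi_i|^2=1$, we get $S-S^\circ\prec N^{-\delta}$. The field $P^\circ$ has the same $\Sigma$ as the circular field, so Lemma~\ref{lem:tree}(b) proves \eqref{univ} for $A$ and $S$. For $\|F_2\|_2^2$ the circular value in \eqref{univ} means $\E\int|F_2|^2/f$ computed from the circular field, and the same comparison applies. That value is bounded, by Lemma~\ref{lem:lim}.

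For real data, $F_1$ and $F_2$ have real Fourier coefficients. Thus $\partial_UB=-\ip U{F_1+F_2}$ in real directions, and $N\nabla B(P)\cdot\nabla B(P^\rho)=\sum_{i,j}S_{ij}$. Rotating both fields by $\pi/(2k)$ turns $S_{12}$ into $-S_{12}+O_\prec(k^{-\alpha})$, the error coming from the shift of $f$. By Lemma~\ref{lem:tree}(b), $\E S_{12}\prec k^{-\alpha}$, and the same holds for $S_{21}$.

Let $\Phi=\sqrt N\{B-\E B(\PG)\}$ and $\chi(u)=\E e^{iu\Phi}$. Apply \eqref{covid} to $e^{iu\Phi}$ and $\Phi$, and replace $\sum S_{ij}$ by its mean using Lemma~\ref{lem:tree}(a). This gives $\chi'(u)=-u\cV(k/N)\chi(u)+O(|u|N^{-\delta})$. Hence, uniformly for bounded $u$,
\begin{equation}\label{cf}
\E e^{iu\Phi}=\exp\{-u^2\cV(k/N)/2\}+O(N^{-\delta}).
\end{equation}

\subsubsection{General innovations, $k\ge N^{1/5}$}

Let $U=U_{j,l}$. We claim that, for every hybrid,
\begin{equation}\label{der}
\partial_UB\prec N^{-1/2}\|U\|_\infty,\qquad\partial_U^2B\prec N^{-11/10},\qquad\partial_U^3B\prec N^{-1/2}\|U\|_\infty^3 .
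\end{equation}
Each $\partial_U^mB/\|U\|_\infty^m$ is a tree statistic, so by Lemma~\ref{lem:tree}(a) it is enough to bound the Gaussian means. For $m=1,3$ these vanish, as the statistics are odd in $P$. For $m=2$ and $2^j\ge N^{1/10}$, \eqref{hess} and \eqref{Ujl} give $\partial_U^2B\prec\|U\|_2^2\le CN^{-11/10}$.

For $2^j<N^{1/10}$ define $\mathcal TF=e^{-il\pi/k}F(\cdot+\pi/k)$. Then $B(\mathcal TP)=-B(P)$ identically, so $\partial^2_{\mathcal TU}B(\mathcal TP)=-\partial_U^2B(P)$. The frequencies of $U$ lie within $C2^j$ of $l$, so $\|\mathcal TU-U\|_\infty\le CN^{-1/2}2^j/k\le CN^{-3/5}$. Therefore
\[
\partial_U^2B(\mathcal TP)=-\partial_U^2B(P)+O_\prec(N^{-11/10}).
\]
By Lemma~\ref{lem:tree}(b), the Gaussian means of $\partial_U^2B$ at $\mathcal TP$ and at $P$ differ by $O_\prec(k^{-\alpha}/N)$. This proves \eqref{der}. By Lemma~\ref{lem:tree}(a), the bounds persist at $P+sU$ for $s\prec1$.

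Now replace the innovations by normal variables one at a time. By Taylor's formula and \eqref{der}, the change in $\E e^{iu\Phi}$ at the step with direction $U$ is
\[
O_\prec\big(\|U\|_\infty^3+N^{-3/5}\|U\|_\infty\big).
\]
By \eqref{Ui} these changes sum to $O_\prec(N^{-1/10})$. So \eqref{cf} holds under (A2). Also $\Phi\prec1$ and $A=\cA(k/N)+O_\prec(N^{-\delta})$, by \eqref{univ} and Lemma~\ref{lem:tree}(a). By \eqref{centre}, the characteristic function of $\sqrt N\{q_k(\mu)-q_k(f)\}$ is $\exp\{-u^2v_h(k/N)/2\}+o(1)$, uniformly in $k\ge N^{1/5}$.

\subsubsection{Lags $k<N^{1/5}$}

By (A3), $f$ is positive and has absolutely summable Fourier coefficients. Baxter's theorem \citep[Section~5.2]{Simon} then says that $\sum_k|q_k(f)|<\infty$ and that $a_k(f)\to1/D$ uniformly. So $\Upsilon_k$ is uniformly bounded, and $\Upsilon_kf-\re(e_{-k}\bar D/D)\to0$ uniformly. The Riemann--Lebesgue lemma and $W_j^4\le C4^{-j}$ give $s_k^2\to1$.

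Each Fourier coefficient of $\mu-f$ is $O_\prec(N^{-1/2})$, so $\|\Gamma(\mu)-\Gamma(f)\|\prec kN^{-1/2}$. By \eqref{first},
\[
\sqrt N\{q_k(\mu)-q_k(f)\}=\sqrt N\int\Upsilon_k(\mu-\E\mu)+O_\prec(N^{1/2-\alpha}+k^2N^{-1/2}).
\]
The main term is the centred quadratic form in the $\xi_i$ with real symmetric matrix $Q_{ii'}=\sqrt N\int\Upsilon_kU_i\bar U_{i'}$. The scales with $2^j>N^4$ contribute $O_\prec(N^{-1})$ to it and can be ignored. Its variance is then $2\|Q\|_{\rm HS}^2+\kappa_4\sum_iQ_{ii}^2$, and $\|Q\|\le CN^{-1/2}$ by \eqref{reg}.

For $\chi=f$ and $\chi=\Upsilon_k$ we have $\|[\cH,\chi]\|_{\rm HS}^2\le C\sum_j|j||\ip\chi{e_j}|^2\le Ck$. Therefore
\[
\|Q\|_{\rm HS}^2=N^{-1}\tr(\cH f\cH\Upsilon_k)^2+o(1)=\int_0^1h^4\int\Upsilon_k^2f^2+o(1).
\]
Scale $j$ contributes at most $C4^{-j}$ to $\sum_iQ_{ii}^2$. For fixed $j$ and $i=(j,l)$, bounded variation of $h$ gives $\sqrt NQ_{ii}=h_l^2W_j^2\int\Upsilon_k|\hat\psi_j|^2+r_l$ with $\sum_l|r_l|\le C_j$. So the variance is $s_k^2\int_0^1h^4+o(1)$, uniformly in $k$.

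Quadratic forms in independent, identically distributed, centred variables with finite fourth moment are asymptotically normal if $\|Q\|\to0$, $\|Q\|_{\rm HS}$ is bounded and the variance stays away from zero \citep{BGK}. Along subsequences on which the variance tends to zero, the required limit is immediate. Finally, $v_h(k/N)\to\int_0^1h^4$ by Theorem~\ref{thm:v}(a), whose proof uses only Section~\ref{ss:v}. This proves part (ii) with $\hat q^Y$ in place of $\tilde q_W$.

\subsubsection{From $Y$ to $X$}\label{ss:X}

Define $P^X$ as $P^Y$ was defined, and let $U=P^X-P^Y$. For wavelets that meet the window, (A1) gives $|w_{j,l;T}-W_j|^2\le d_j$, where $d_j=C2^{-j}\min\{1,(N+2^j)/T\}^2$. Hence
\[
\E\|U\|_2^2\le C\sum_jd_j\le C(N^2/T^2+1/T),\qquad\E|U(\theta)|^2\le C\sum_jd_j\min(N,2^j)\le CN/T .
\]
If $N\le T^{1-\eps}$, the second bound gives $\|U\|_\infty\prec N^{-\delta}$.

With high probability, $\|g^2P\|_2=\|F_2\|_2\le C$ for all $k$. For $k\ge N^{1/5}$ this follows from \eqref{univ} and Lemma~\ref{lem:tree}(a). For smaller $k$ it follows from Baxter's theorem, $\|g-g(f)\|_\infty\prec k^{3/2}N^{-1/2}$ and the concentration of $\|P\|_2^2$. Passing from $\mu$ to the exact weight $|P^Y|^2$ changes $g$ by $O_\prec(N^{-1})$ in the supremum norm. So the bounds on $R$, $g$ and $F_2$ hold for that weight too, and we now use it.

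Let $\nu=|P^X|^2-|P^Y|^2$. Then $R^X=R-R\nu R+R\nu R^X\nu R$, with $\|R^X\|\prec1$ by Lemma~\ref{lem:eig}. Consequently, with high probability and for all $k$,
\[
|A^X-A|+|B^X-B|\le4\|g^2P^Y\|_2\|U\|_2+O_\prec(\|U\|_2^2)\le C\|U\|_2 .
\]
Use the analogue of \eqref{qdiff}, with $|q_k|\le1$ and $1/A^X\le\|P^X\|_2^2=O_p(1)$. This gives the first bound in (i). That bound is $o_p(N^{-1/2})$ when $N=o(T^{2/3})$, which completes (ii).

For a fixed lag without (A3), the sample autocovariances of $X$ and $Y$ differ by at most $\|U\|_2(2\|P^Y\|_2+\|U\|_2)$. Those of $Y$ have variance $O(1/N)$, by \eqref{op} and (A2), and converge to the Fourier coefficients of $f$. As $f$ is not zero almost everywhere, $\Gamma_k(f)$ is invertible. So $q_k$ is a Lipschitz function of the autocovariances near the limit, and the bound follows.\qed

\subsection{Proof of Theorem~\ref{thm:v}}\label{pf:v}

We use the circular field throughout. In (b)--(d), $k=[cN]$.

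\emph{(a)} Continuity follows from Lemma~\ref{lem:lim} and $\cA\ge1$. At lag one, $|q_1|=|\ip\mu{e_1}|/\int\mu$. So $N\E|q_1|^2=N^{-1}\sum_th_t^2h_{t+1}^2+o(1)\to\int_0^1h^4$.

\emph{(b)} By \eqref{lev}, $q_j\prec N^{-1/2}$ and $N\E|q_j|^2=v_h(j/N)+o(1)$,
\begin{equation}\label{logdet}
\E\log A_k\to\int_0^cv_h,\qquad-N^{-1}\E\log\det\Gamma_k\to\int_0^c(c-u)v_h(u)\,du .
\end{equation}
Let $d_\theta=(k+1)^{-1/2}\sum_{j\le k}e^{-ij\theta}e_j$. Then $\mu_k(\theta)=\ip{\Gamma d_\theta}{d_\theta}$ is the Fej\'er mean of $\mu$, and
\[
\int\log\mu\le-\log A_k\le\frac{\log\det\Gamma_k}{k+1}=\int\ip{(\log\Gamma)d_\theta}{d_\theta}\,d\theta\le\int\log\mu_k .
\]
The three inequalities come from Lemma~\ref{lem:det}(b), from \eqref{lev} and from Jensen's inequality. Also $\E\|\mu_k-\mu\|_2^2\le\sum_{0<|j|<N}(j/k)^2C/N\le C/c^2$, and $\log\mu_k\le\log(\mu+s)+|\mu_k-\mu|/s$ for $s>0$. The variable $|P(\theta)|^2$ is $1+O(1/N)$ times a standard exponential variable $\mathcal E$, and $\E\log\mathcal E=-\gamma$. Hence
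\[
-\gamma\le-\int_0^cv_h\le\E\log(\mathcal E+s)+\frac C{cs}.
\]
Let $c\to\infty$ and then $s\to0$.

\emph{(c)} Put $\Omega=\Gamma_k-I$, whose entries have mean $O(N^{-10})$. For $r\ge2$, the joint cumulant of $\ip\mu{e_{j_1}},\dots,\ip\mu{e_{j_r}}$ is $N^{-r}$ times a sum of $(r-1)!$ traces of products of shift matrices. It vanishes unless $\sum j_i=0$, and then equals $(r-1)!\,N^{1-r}\{1+O(c)\}$ for $|j_i|\le k$. For $r=2$ it is exactly $(N-|j_1|)/N^2$.

Expand $\E\tr\Omega^m$ over partitions into $b\le m/2$ blocks of size at least two. Each partition leaves $m-b+1$ free indices, and so contributes $O(Nc^{m-b+1})$. As $N\to\infty$, the values of $N^{-1}\E\tr\Omega^m$ for $m=1,2,3,4$ are therefore
\[
0,\qquad c^2-c^3/3,\qquad2c^3+O(c^4),\qquad(1+1+\tfrac23)c^3+O(c^4).
\]
The last three coefficients belong to the two noncrossing pairings and the crossing one. For $m=5,6$ the value is $O(c^4)$, and for $m=12$ it is $O(c^7)$.

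For $x>-1$, $\log(1+x)$ differs from its Taylor polynomial of degree five by at most $Cx^6\{1+\log_-(1+x)\}$, where $\log_-=\max(-\log,0)$. The function $\log_-^2$ is convex, so $\E\tr\log_-^2\Gamma_k\le(k+1)\E\int\log_-^2\mu\le Ck$. By the Cauchy--Schwarz inequality the remainder contributes $O(c^4)$. So the second limit in \eqref{logdet} is
\[
\tfrac12(c^2-c^3/3)-\tfrac23c^3+\tfrac23c^3+O(c^4).
\]

\emph{(d)} Suppose that $v_h(c)=0$ for some $0<c<1$. Then $\Phi=\sqrt NB$ has variance $O(N^{-1/3})$, by Lemma~\ref{lem:lim}. By \eqref{hess}, its Hessian in the $2N$ standard normal coordinates has norm $O_\prec(N^{-1/2})$, and so has Hilbert--Schmidt norm $O_\prec(1)$. The Cauchy--Schwarz inequality in the Hermite expansion gives
\[
(\E|\nabla\Phi|^2)^2\le\E|\Phi|^2\,(\E|\nabla\Phi|^2+\E\|\nabla^2\Phi\|_{\rm HS}^2).
\]
Hence $\E\|\cH F_1\|_2^2+\E\|\cH F_2\|_2^2=\E|\nabla\Phi|^2\prec N^{-1/6}$.

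Write $F_i=F_i^-+F_i^0+F_i^+$, with frequencies in $[-k,0)$, $[0,N)$ and $[N,N+k)$. Separate the $t$ with $|h_t|<N^{-1/20}$, and use \eqref{comm} and the hypothesis on $h$. This gives $\E\|F_i^0\|_2^2=O(N^{-\delta})$. Now $F_2\bar P=\bar F_1P$. Comparing positive and negative frequencies, we find that
\begin{equation}\label{syl}
\E\|F_2^\pm\bar P-\overline{F_1^\mp}P\|_2^2\to0 .
\end{equation}

Evaluate $P$ and $F_i^\pm$ at $\theta=y/N$, and regard them as entire functions of $y$. Rotation invariance and $\E\|F_i\|_2^2\le C$ give
\begin{equation}\label{type}
\E|F_i^\pm(y/N)|^2\le C\exp\{2\max_{u\in I_\pm}(-u\im y)\},\qquad I_-=[-c,0],\quad I_+=[1,1+c].
\end{equation}
So these functions are tight for locally uniform convergence. Along a subsequence they converge jointly in law to entire functions $Z$ and $\mathcal F_i^\pm$. Here $Z$ is circular Gaussian with $\E Z(y)\overline{Z(y')}=\int_0^1h(u)^2e^{iu(y-\bar y')}du$. With $Z^\#(y)=\overline{Z(\bar y)}$, \eqref{syl} gives $\mathcal F_2^\pm Z^\#=(\mathcal F_1^\mp)^\#Z$.

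A smooth Gaussian field with nondegenerate values almost surely has no zeros if its range has larger dimension than its domain \citep[Proposition~6.11]{AW}. Apply this to $Z$ on the real line, and to $(Z(y),Z(\bar y))$ off it. It shows that $Z$ and $Z^\#$ have no common zero, so $\mathcal F_2^\pm/Z$ is entire.

By \eqref{type} and Jensen's inequality, the mean of $\log|\mathcal F_2^\pm|$ on the circle $|y|=r$ is at most $cr/\pi+O_p(1)$. The ratio $|Z(y)|^2/\E|Z(y)|^2$ is standard exponential, and $\frac12\log\E|Z(y)|^2=\max(0,-\im y)+O(\log r)$ on that circle. So the mean of $\log|Z|$ is $r/\pi+O_p(\log r)$. Thus the circle means of $\log|\mathcal F_2^\pm/Z|$ tend to $-\infty$ in probability. For a nonzero entire function these means are nondecreasing. Therefore $\mathcal F_2^\pm=0$ almost surely.

It follows that $F_2(0)\to0$ in probability along the subsequence. As $\E|F_2(0)|^2$ and $\E|P(0)|^4$ are bounded, $\E\int|F_2||P|\to0$. But $\int|F_2||P|=\int|g|^2|P|^2=A-N^{-10}\|g\|_2^2$, whose mean tends to $\cA(c)\ge1$. This is a contradiction.\qed

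\subsection{Proof of Proposition~\ref{prop:sharp}}\label{pf:sharp}

The finest Haar wavelet has autocorrelations $1$ and $-1/2$ at lags zero and one. The average of $|l/T-z|$ over the window is $N/(4T)+O(1/T)$. So the sample autocovariances of $X$ and $Y$ at these lags differ in mean by $N/(4T)$ and $-N/(8T)$, up to $O(1/T)$. By \eqref{op}, each difference is a quadratic form in the innovations with rank $O(N)$ and norm $O(1/T)$. Its standard deviation is thus $O(N^{1/2}/T)=o(N/T)$. The estimator at lag one is the ratio of the two autocovariances, and the formula follows.\qed

\end{document}
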